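\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumps}[theorem]{Assumptions}
\newtheorem{subsec}[theorem]{}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\kx}{k^\times}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\prim}{prim}

\begin{document}

\title[Common bases and stratified spectra]{Common bases and the gluing of strata in spectra of quantum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

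\begin{abstract}
A short proof is given of the theorem of Brown and Goodearl that their conjectured description of the Zariski topologies on prime and primitive spectra is valid for $\Oq(GL_2(k))$, $\Oq(SL_3(k))$, and $\Oq(M_2(k))$, where $k$ is algebraically closed and $q$ is not a root of unity. The conjecture is reduced, by linear algebra, to the existence of bases adapted to finitely many central translates of a torus-invariant prime factor. Such bases are obtained from the lists of torus-invariant primes, without computing any center or any primitive ideal.
\end{abstract}

\maketitle

\section{Introduction}

The prime and primitive spectra of a generic quantized coordinate ring $A$ split into finitely many strata, one for each prime ideal $J$ that is stable under a torus $H$. Each stratum is governed by the center of a localization $A_J$ of $A/J$. Brown and Goodearl \cite[Conjecture 3.11]{BGz} proposed a formula, in terms of these centers, for the way in which the closure of a subset of one stratum meets another. Their main result is that the formula is correct for $\Oq(GL_2(k))$, $\Oq(SL_3(k))$, and $\Oq(M_2(k))$ \cite[Example 4.3, Theorems 5.4, 7.5]{BGz}. Our aim is to give a simpler proof of this result.

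The original proof shows that $P/J$ is generated by normal elements for every prime $P$ in the stratum of $J$. For $\Oq(SL_3(k))$, it combines unique factorization in the $36$ factors $A/J$, the fact that the strata have dimension at most $2$, and the explicit generators of all primitive ideals found by Goodearl and Lenagan \cite{GL3}. For $\Oq(M_2(k))$, it determines the $14$ centers and then the primitive ideals. Fryer's Poisson analog \cite{Fr} also goes through normal generation, and Fryer and Yakimov \cite{FY} made the algebras in the formula explicit for quantum groups and quantum Schubert cells. We know of no other proof of the theorem.

Our argument treats all ideals of the center of $A_J$ at once. Suppose that any finitely many of the spaces $z(A/J)$, with $z$ homogeneous and central in $A_J$, are spanned by subsets of a single homogeneous basis. Then the formula follows on expanding an element of $A/J$ in such a basis (Proposition \ref{criterion}). These bases exist trivially when the weight spaces of $A/J$ have dimension at most $1$, and a short induction produces them when the minimal nonzero $H$-primes of $A/J$ are generated by the terms of a suitable regular sequence. The two situations cover all three algebras. Apart from standard facts about these algebras, we quote only the stratification theorem and the lists of $H$-primes, both of which the original proof also needs. No result of \cite{BGz} is used. We do not address the factoriality and homological by-products of that paper, nor the conjecture for other algebras.

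Several ingredients have precedents. Division by a homogeneous component, in Proposition \ref{criterion}, and the use of the antipode, in Lemma \ref{six}, are taken from the proofs of \cite[Proposition 4.2, Theorem 5.2]{BGz}. Lemma \ref{boxes} is a version of the classical principle that monomials in a regular sequence behave like monomials in indeterminates \cite{Tay, EH}. The cancellation of prime elements in Proposition \ref{primeseq} is familiar from Nagata's lemma (cf.~\cite{LLR}). Freeness over subalgebras of normal elements, a related property, was used to study spectra by Yakimov \cite{Yak}.
\medskip

The base field $k$ is always algebraically closed, with no restriction on its characteristic, and $q\in\kx$ is not a root of unity.

\section{$H$-strata}

This section fixes notation and states the conjecture.

\begin{assumps} \label{hyp}
We consider a $k$-algebra $A$ and a $k$-torus $H$ such that:
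\begin{enumerate}
\item $A$ is noetherian and satisfies the noncommutative Nullstellensatz over $k$;
\item $H$ acts rationally on $A$ by $k$-algebra automorphisms;
\item the $H$-stable prime ideals (\emph{$H$-primes}) of $A$ are finite in number;
\item the $H$-primes of $A$ are completely prime.
\end{enumerate}
The conjecture is posed under (1)--(3). All four conditions hold for our three algebras; see \cite[Corollaries II.6.10, II.7.18]{BG} and the lists of $H$-primes quoted below.

The action amounts to a grading of $A$ by the character group $X(H)$, and the words ``graded'' and ``homogeneous'' refer to this grading. For an $H$-prime $J$, the stratum $\spec_J A$ consists of the primes whose largest graded subideal is $J$, and $\prim_J A := \spec_J A\cap\prim A$.
\end{assumps}

We use the stratification theorem in the following form \cite[Theorems II.2.13, II.8.4, Proposition II.8.3]{BG}.

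\begin{theorem} \label{strat}
Under Assumptions {\rm\ref{hyp}}, let $J$ be an $H$-prime of $A$.

{\rm(a)} The nonzero homogeneous elements of $A/J$ form a denominator set. The center $Z(A_J)$ of the resulting localization $A_J$ is a Laurent polynomial ring over $k$ in finitely many variables.

{\rm(b)} The rule $P\mapsto P^* := (P/J)A_J\cap Z(A_J)$ gives homeomorphisms
$$\spec_J A\longrightarrow \spec Z(A_J) \qquad\text{and}\qquad \prim_J A\longrightarrow \max Z(A_J).$$
Moreover, $(P/J)A_J=P^*A_J$ and $P/J=(A/J)\cap P^*A_J$.
\end{theorem}

Whenever $J$ is fixed, we write
$$R:=A/J,\qquad F:=A_J,\qquad Z:=Z(A_J).$$
The algebra $Z$ is graded, and its nonzero homogeneous elements are units, so their degrees form a subgroup $\Gamma$ of $X(H)$. The component of degree zero is a field lying between $k$ and a Laurent polynomial ring over $k$, so it is $k$. Hence $\dim Z_\gamma=1$ for $\gamma\in\Gamma$. Let $V$ be the sum of the components $F_\chi$, as $\chi$ runs through a transversal for $\Gamma$ in $X(H)$. Then $F=\bigoplus_{\gamma\in\Gamma}Z_\gamma V$, that is, multiplication is an isomorphism
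\begin{equation} \label{free}
Z\otimes_k V\longrightarrow F.
\end{equation}
It carries $\fa\otimes V$ onto $\fa F$, for every ideal $\fa$ of $Z$.

\begin{definition} \label{ZJK}
Let $J\subset K$ be $H$-primes, and let $\pi:R\to A/K\subseteq A_K$ be the quotient map. Following \cite[\S3]{BGz}, let $\calE_{JK}$ be the set of homogeneous elements of $R$ outside $K/J$, put
$$Z_{JK}:=\{z\in Z\mid zc\in R \text{ for some } c\in\calE_{JK}\},$$
and set $f(z):=\pi(zc)\pi(c)^{-1}$ for such $z$ and $c$. Let $g:Z_{JK}\to Z$ be the inclusion.

For completeness, we check that $f$ is an algebra map $Z_{JK}\to Z(A_K)$. From $(zr)c=r(zc)$ we get
\begin{equation} \label{fchar}
\pi(zr)=\pi(r)f(z)\qquad\text{whenever } r,\,zr\in R.
\end{equation}
Taking for $r$ a second choice of $c$ shows that $f(z)$ is well defined. Taking $r=c$ and $r=cs$ gives $\pi(c)f(z)\pi(s)=\pi(c)\pi(s)f(z)$ for all $s\in R$, so $f(z)$ is central. If $z'$, $c'$ is another such pair, then $cc'$ multiplies each of $z$, $z'$, $zz'$ into $R$. Thus $Z_{JK}$ is a subalgebra, and \eqref{fchar} with $r=cc'$ and $r=z'cc'$ shows that $f$ is a homomorphism.
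\end{definition}

Write $f^\circ$ and $g^\circ$ for the maps of prime spectra induced by $f$ and $g$. They preserve maximal ideals, because those of $Z(A_K)$ and $Z$ have codimension $1$. Identify the strata with spectra of centers by Theorem \ref{strat}.

\begin{conjecture}[Brown--Goodearl] \label{conj}
Let $J\subset K$ be $H$-primes of $A$. Every closed subset $Y$ of $\spec_J A$ satisfies
\begin{equation} \label{formula}
\overline{Y}\cap\spec_K A=(f^\circ)^{-1}\bigl(\,\overline{g^\circ(Y)}\,\bigr),
\end{equation}
the closures being taken in $\spec A$ and $\spec Z_{JK}$. The same holds with $\prim_J A$, $\prim_K A$, $\prim A$, $\max Z_{JK}$ in place of $\spec_J A$, $\spec_K A$, $\spec A$, $\spec Z_{JK}$.
\end{conjecture}

\section{Reduction to common bases}

We now deduce the conjecture from a condition on bases, and give two ways to verify that condition. The algebra $\Oq(GL_2(k))$ illustrates both. Assumptions \ref{hyp} remain in force.

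\begin{definition}
An $H$-prime $J$ \emph{has common bases} if, for any finitely many nonzero homogeneous elements $z_1,\dots,z_n\in Z$, there is a $k$-basis of $F$, consisting of homogeneous elements, which contains a basis of each $z_iR$.
\end{definition}

\begin{proposition} \label{criterion}
If $J$ has common bases, then Conjecture {\rm\ref{conj}} holds, for prime and for primitive spectra, for every $H$-prime $K\supset J$.
\end{proposition}

\begin{proof}
We first show that every ideal $\fa$ of $Z$ satisfies
\begin{equation} \label{key}
\pi(R\cap\fa F)\,A_K=f(\fa\cap Z_{JK})\,A_K.
\end{equation}
The inclusion $\supseteq$ is immediate from the definition of $f$.

Let $p\in R\cap\fa F$. By \eqref{free}, $p=\sum_{i=1}^n z_iv_i$, where $v_i\in V$ and the $z_i\in Z$ are nonzero and homogeneous of distinct degrees. Each $z_iv_i$ is a sum of homogeneous components of $p$, so $v_i\in z_i^{-1}R$. Choose a homogeneous basis $B$ of $F$ containing a basis of each $z_i^{-1}R$, and write $v_i=\sum_{e\in B}\lambda_{ie}e$ with $\lambda_{ie}\in k$. Then
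$$p=\sum_{e\in B}u_ee,\qquad\text{where}\quad u_e:=\sum_i\lambda_{ie}z_i.$$
Since $\sum_i z_i\otimes v_i\in\fa\otimes V$, applying the coordinate functional of $e$ to the second factor gives $u_e\in\fa$. By the choice of $B$, we have $z_ie\in R$ whenever $\lambda_{ie}\ne0$. In particular, $u_ee\in R$.

If $\pi(u_ee)\neq 0$, then one of these elements $c:=z_ie$ lies outside $K/J$, and so $c\in\calE_{JK}$. The element $z:=u_ez_i^{-1}$ of $\fa$ satisfies $zc=u_ee\in R$. Therefore $z\in\fa\cap Z_{JK}$ and $\pi(u_ee)=f(z)\pi(c)$. Summing over $e$ proves \eqref{key}.

Now let $Y\subseteq\spec_J A$, and put $I:=\bigcap_{P\in Y}P$ and $\fa:=\bigcap_{P\in Y}P^*$. Theorem \ref{strat} and \eqref{free} give $I/J=R\cap\fa F$. For $Q\in\spec_K A$, Theorem \ref{strat} and \eqref{key} then give
$$I\subseteq Q\iff\pi(R\cap\fa F)\subseteq Q^*A_K\iff \fa\cap Z_{JK}\subseteq f^{-1}(Q^*).$$
The first condition says that $Q\in\overline Y$. The last says that $f^\circ(Q^*)\in\overline{g^\circ(Y)}$, because $\fa\cap Z_{JK}$ is the intersection of the ideals in $g^\circ(Y)$. This proves \eqref{formula}. When $Y\subseteq\prim_J A$ and $Q\in\prim_K A$, the same two conditions describe the closures in $\prim A$ and $\max Z_{JK}$, so the primitive case is proved as well.
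\end{proof}

\begin{lemma} \label{thin}
If the homogeneous components of $A/J$ have dimension at most $1$, then $J$ has common bases.
\end{lemma}

\begin{proof}
Two homogeneous elements of $F$ of equal degree have a common homogeneous denominator, so they are linearly dependent. Hence any homogeneous basis of $F$ contains a basis of every graded subspace.
\end{proof}

\begin{definition}
A homogeneous element $x$ of a graded algebra $T$ is \emph{skew-central} if $xt\in\kx tx$ for all homogeneous $t\in T$. In that case, $xT=Tx$ is a graded ideal. A sequence $x_1,\dots,x_m$ of skew-central elements is \emph{strongly regular} if each $x_j$ is a non-zero-divisor modulo the ideal generated by any subset of $\{x_1,\dots,x_{j-1}\}$, the empty subset included. We write $x^\alpha:=x_1^{\alpha_1}\cdots x_m^{\alpha_m}$ for $\alpha\in\mathbb Z_{\ge0}^m$, and compare exponents componentwise.
\end{definition}

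\begin{lemma} \label{boxes}
Let $x_1,\dots,x_m$ be a strongly regular sequence in a graded algebra $T$, and let $N\ge0$. There are graded subspaces $C_\alpha\subseteq T$, for $\alpha\in\{0,\dots,N\}^m$, such that
$$x^\beta T=\bigoplus_{\alpha\ge\beta}C_\alpha\qquad\text{for all }\beta\in\{0,\dots,N\}^m.$$
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $y:=x_1$, and let $\alpha,\beta\in\{0,\dots,N\}^{m-1}$ denote exponents for $x_2,\dots,x_m$. This shorter sequence is strongly regular in both $T$ and $T/yT$, so induction supplies subspaces $D_\alpha\subseteq T$ and $\overline E_\alpha\subseteq T/yT$. Since $\overline E_\alpha\subseteq x^\alpha(T/yT)$, we can lift $\overline E_\alpha$ isomorphically to a graded subspace $E_\alpha\subseteq x^\alpha T$.

As $x^\beta$ is a non-zero-divisor modulo $yT$, the surjection $x^\beta T\to x^\beta(T/yT)$ has kernel $x^\beta yT=yx^\beta T$. Hence
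$$x^\beta T=\Bigl(\bigoplus_{\alpha\ge\beta}E_\alpha\Bigr)\oplus yx^\beta T.$$
Because $y$ is a non-zero-divisor, iteration gives
$$y^jx^\beta T=\Bigl(\bigoplus_{j\le i<N}\ \bigoplus_{\alpha\ge\beta}y^iE_\alpha\Bigr)\oplus\Bigl(\bigoplus_{\alpha\ge\beta}y^ND_\alpha\Bigr)\qquad(0\le j\le N).$$
So we may take $C_{(i,\alpha)}:=y^iE_\alpha$ for $i<N$, and $C_{(N,\alpha)}:=y^ND_\alpha$.
\end{proof}

\begin{proposition} \label{primeseq}
Suppose that $R=A/J$ has a strongly regular sequence $x_1,\dots,x_m$ such that each $x_jR$ is an $H$-prime and every nonzero $H$-prime of $R$ contains some $x_j$. Then $J$ has common bases.
\end{proposition}

\begin{proof}
We claim that if $r,s\in R$ and $rs\in\kx x^\alpha$, then $rR=x^\beta R$ for some $\beta$. This is clear when $\alpha=0$. If $\alpha_j>0$, then $r\in x_jR$ or $s\in Rx_j$, because $x_jR=Rx_j$ is completely prime. Cancel $x_j$ on the left or the right, and the claim follows by induction on $\alpha_1+\dots+\alpha_m$.

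Let $z_1,\dots,z_n\in Z$ be nonzero and homogeneous. The elements $r\in R$ with $rz_i^{\pm1}\in R$ for all $i$ form a nonzero graded ideal. Since $R$ is noetherian, this ideal contains a product of primes minimal over it, and these are nonzero $H$-primes. It therefore contains a monomial $w$ in the $x_j$. Applying the claim to $(wz_i)(wz_i^{-1})=w^2$, we find that $wz_iR=x^{\beta(i)}R$ for suitable exponents $\beta(i)$.

By Lemma \ref{boxes}, with $N$ large, $R$ has a homogeneous basis containing a basis of each $wz_iR$. Extend it to a homogeneous basis of $F$, and multiply on the left by $w^{-1}$.
\end{proof}

\begin{example} \label{gl2}
The algebra $\Oq(M_n(k))$ has generators $X_{ij}$, for $1\le i,j\le n$, subject to the following relations for $i<l$ and $j<m$:
\begin{equation} \label{rels}
\begin{aligned}
X_{ij}X_{lj}&=qX_{lj}X_{ij}, &\qquad X_{ij}X_{im}&=qX_{im}X_{ij},\\
X_{im}X_{lj}&=X_{lj}X_{im}, & X_{ij}X_{lm}-X_{lm}X_{ij}&=(q-q^{-1})X_{im}X_{lj}.
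\end{aligned}
\end{equation}
The torus $(\kx)^{2n}$ acts by
\begin{equation} \label{action}
(\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n).X_{ij}=\alpha_i\beta_jX_{ij}.
\end{equation}
For $n=2$, write $a,b,c,d$ for $X_{11},X_{12},X_{21},X_{22}$. Inverting the central element $\Delta:=ad-qbc$ gives $A=\Oq(GL_2(k))$, on which $H=(\kx)^4$ acts. This algebra has four $H$-primes, namely $0$, $\gen b$, $\gen c$, $\gen{b,c}$ (localize the list in \cite[\S3.6]{GL2}).

If $b\in J$, then $a$ and $d$ are commuting units of $A/J$, and $A/J$ is spanned by the monomials $a^ic^ld^m$ with $i,m\in\mathbb Z$ and $l\ge0$. These have distinct degrees, so Lemma \ref{thin} applies. The case $c\in J$ is symmetric.

For $J=0$, a check on generators shows that
\begin{equation} \label{bc}
br=\bigl((q^{-1},1,1,q).r\bigr)\,b\qquad\text{and}\qquad cr=\bigl((1,q,q^{-1},1).r\bigr)\,c
\end{equation}
for all $r\in A$, so $b$ and $c$ are skew-central. Since $A$ and $A/\gen b$ are domains and $c\notin\gen b$, Proposition \ref{primeseq} applies to the sequence $b,c$.

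Thus every $H$-prime has common bases. By Proposition \ref{criterion}, Conjecture \ref{conj} holds for the prime and primitive spectra of $\Oq(GL_2(k))$.
\end{example}

\section{Quantum $SL_3$}

We show here that Proposition \ref{primeseq} applies to every $H$-prime of $A:=\Oq(SL_3(k))$. Each $H$-prime is the sum of a part above the diagonal and a part below it, so only six ideals need to be examined.

The algebra $A$ is obtained from $\Oq(M_3(k))$ by setting the quantum determinant equal to $1$. The torus $H$ is the subgroup of $(\kx)^6$ defined by $\alpha_1\alpha_2\alpha_3\beta_1\beta_2\beta_3=1$, acting by \eqref{action}.

\begin{subsec} \label{list}
We recall some facts from \cite[\S\S1.4, 1.5]{GL3}. The transposition $\tau:X_{ij}\mapsto X_{ji}$ is an automorphism of $A$, the antipode $S$ is an anti-automorphism, and both permute the homogeneous components. The map $S^2$ multiplies each $X_{ij}$ by a nonzero scalar, and the formula for $S$ in terms of quantum minors gives, modulo $\gen{X_{13}}$,
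\begin{equation} \label{antipode}
\begin{gathered}
S(X_{13})\equiv q^{-2}X_{12}X_{23},\\
S(X_{12})\equiv -q^{-1}X_{12}X_{33},\qquad S(X_{23})\equiv -q^{-1}X_{11}X_{23}.
\end{gathered}
\end{equation}

Let $\calI$ be the set of the six ideals $I$ in the table below, to each of which we attach a level and a set of elements $E(I)$.
$$\begin{array}{c|l|l}
\text{level}& I & E(I)\\ \hline
0& 0 & X_{13},\ S(X_{13})\\
1& \gen{X_{13}} & X_{12},\ X_{23}\\
1& \gen{S(X_{13})} & S(X_{12}),\ S(X_{23})\\
2& \gen{X_{13},X_{12}} & X_{23}\\
2& \gen{X_{13},X_{23}} & X_{12}\\
3& \gen{X_{13},X_{12},X_{23}} & \varnothing
\end{array}$$
The classification of $H$-primes \cite[\S\S2.1, 2.2, Corollary 2.6]{GL3}, which over $\mathbb C$ goes back to \cite{HL}, says that \emph{the $36$ ideals $I+\tau(L)$, for $I,L\in\calI$, are distinct and are exactly the $H$-primes of $A$}.
\end{subsec}

\begin{lemma} \label{six}
Let $I,I',L\in\calI$, and put $M:=\gen{X_{13},S(X_{13})}=\gen{X_{13},X_{12}X_{23}}$.

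{\rm(a)} The elements of $E(I)$ are skew-central modulo $I$.

{\rm(b)} The rule $x\mapsto I+\gen x$ is a bijection from $E(I)$ to the set of covers of $I$ in the poset $\calI$. The sum of two members of $\calI$ is either in $\calI$ or equal to $M$.

{\rm(c)} If $I\subseteq I'+\tau(L)$, then $I\subseteq I'$. Likewise, if $\tau(I)\subseteq L+\tau(I')$, then $I\subseteq I'$.

{\rm(d)} $M+\tau(L)=\bigl(\gen{X_{13},X_{12}}+\tau(L)\bigr)\cap\bigl(\gen{X_{13},X_{23}}+\tau(L)\bigr)$.
\end{lemma}

\begin{proof}
(a) Let $h_{ij}\in H$ have $\alpha_i=q^{-1}$, $\beta_j=q$, and all other entries $1$. Checking on generators with \eqref{rels}, we find that the identity $X_{ij}r=(h_{ij}.r)X_{ij}$ holds in $A$ for $X_{13}$, and holds modulo $\gen{X_{13}}$ for $X_{12}$ and $X_{23}$. The remaining entries of the table follow on applying $S$.

(b) By \eqref{antipode}, every member of $\calI$ is contained in those of higher level. Also, $S$ maps each ideal of level $2$ into itself, and hence onto itself, as $S^2$ does. Thus
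$$\gen{S(X_{13}),S(X_{12})}=\gen{X_{13},X_{12}},\qquad \gen{S(X_{13}),S(X_{23})}=\gen{X_{13},X_{23}}.$$
So in every row of the table, the ideals $I+\gen x$ are those of the next level. The two ideals of level $1$ have sum $M$, and they are incomparable because $S$ interchanges them. The two of level $2$ have the ideal of level $3$ as their sum, so they too are incomparable.

(c) A completely prime ideal containing $M$ contains an ideal of level $2$. So by (b), there is some $I''\in\calI$ with $I+I'\subseteq I''\subseteq I'+\tau(L)$. Then $I''+\tau(L)=I'+\tau(L)$, and distinctness forces $I''=I'$. The second statement follows on applying $\tau$.

(d) In $T:=A/(\gen{X_{13}}+\tau(L))$, the elements $X_{12}$ and $X_{23}$ are skew-central. The ideal $X_{23}T$ is completely prime, and it does not contain $X_{12}$, by (c). Hence $X_{12}T\cap X_{23}T=X_{12}X_{23}T$.
\end{proof}

\begin{theorem} \label{sl3}
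Conjecture {\rm\ref{conj}} holds for the prime and primitive spectra of $\Oq(SL_3(k))$, with the action of $H$ described above.
\end{theorem}

\begin{proof}
Let $J=I+\tau(L)$ with $I,L\in\calI$. Let $x_1,\dots,x_m$ list the elements of $E(I)$ followed by those of $\tau(E(L))$. By Lemma \ref{six}(a)--(c), these elements are skew-central modulo $J$, each $J+\gen{x_j}$ is an $H$-prime, and every $H$-prime properly containing $J$ contains some $x_j$. In view of Propositions \ref{primeseq} and \ref{criterion}, it remains to prove that the sequence is strongly regular modulo $J$.

Fix $j$. The ideal generated by $J$ and a subset of $\{x_1,\dots,x_{j-1}\}$ is $I'+\tau(L')$, where $I'$ and $L'$ arise from $I$ and $L$ by adjoining the corresponding elements of $E(I)$ and $E(L)$. At most one element of $\tau(E(L))$ precedes $x_j$, so $L'\in\calI$. Moreover, $I'\in\calI$ or $I'=M$.

Suppose that $x_j\in E(I)$. Then $I'$ is either $I$ or a cover of $I$ other than $I+\gen{x_j}$. By Lemma \ref{six}(c), $x_j$ lies outside the completely prime ideal $I'+\tau(L')$.

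Suppose that $x_j=\tau(x)$ with $x\in E(L)$. Then $L'$ is either $L$ or a cover of $L$ other than $L+\gen x$. By Lemma \ref{six}(c), $x_j$ lies outside all of the completely prime ideals $I''+\tau(L')$ with $I''\in\calI$. By Lemma \ref{six}(d), $I'+\tau(L')$ is one of these ideals or an intersection of two of them.

In both cases, $x_j$ is a non-zero-divisor modulo $I'+\tau(L')$, as required.
\end{proof}

\section{$2\times2$ quantum matrices}

The last algebra, $A:=\Oq(M_2(k))$, needs only a small addition to Example \ref{gl2}, whose notation we keep. From the list of its $H$-primes \cite[\S3.6]{GL2}, we use that $0$, $\gen b$, $\gen c$, $\gen\Delta$, $\gen{b,c}$ are distinct $H$-primes, and that every nonzero $H$-prime contains $b$, $c$, or $\Delta$.

\begin{theorem} \label{m2}
Conjecture {\rm\ref{conj}} holds for the prime and primitive spectra of $\Oq(M_2(k))$, with $H=(\kx)^4$ acting by \eqref{action}.
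\end{theorem}

\begin{proof}
By Proposition \ref{criterion}, it suffices to show that every $H$-prime $J$ has common bases.

Let $J=0$. The elements $b$ and $c$ are skew-central by \eqref{bc}, and $\Delta$ is central. We have $b\ne0$ and $c\notin\gen b$, and $\Delta$ has nonzero image $ad$ in $A/\gen{b,c}=k[a,d]$. Since $0$, $\gen b$, $\gen c$, $\gen{b,c}$ are completely prime, the sequence $b,c,\Delta$ is strongly regular, and Proposition \ref{primeseq} applies.

Let $J\ne0$. The algebra $A$ is spanned by the monomials $a^ib^jc^ld^m$. According as $J$ contains $b$, $c$, or $\Delta=ad-qbc$, the factor $A/J$ is spanned by those with $j=0$, with $l=0$, or with $im=0$. Two monomials have equal degree only if their exponents differ by a multiple of $(1,-1,-1,1)$. So the degrees within each of these three families are distinct, and Lemma \ref{thin} applies.
\end{proof}

\end{document}
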